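\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\T}{\Theta}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Affine Cones of Arbitrary Depth]{Hodge Theory and Deformations of Affine Cones of Arbitrary Depth}
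\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Natale, Fatighenti and Fiorenza identified parts of the primitive cohomology of a smooth subcanonical variety $X$ with graded components of the deformation modules of its affine cone, under depth conditions at the vertex. We show that no such condition is needed, in any cohomological degree. With coefficients in the canonical module, the cotangent cohomology of the cone recovers the whole primitive cohomology of every polarized manifold. We then extend the result to varieties with Du Bois singularities, with an exact correction term. Finally we prove that the first order deformations given by $H^{n-1,1}_{\prim}(X)$ are unobstructed when $\omega_X$ is trivial or ample, and that for Fano manifolds they can be obstructed in every dimension $n\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

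By Griffiths' residue theory \cite{Gr}, the primitive cohomology of a smooth projective hypersurface can be read from its Milnor algebra. Up to a shift, this algebra is the module of first order deformations of the affine cone over the hypersurface. That module makes sense in any codimension, so one may ask how much Hodge theory it remembers in general.

Let $X$ be a complex projective variety of dimension $n\geq1$, with an ample line bundle $\of_X(1)$. We set
\[
A=\bigoplus_{k\geq0}H^0(X,\of_X(k)),\qquad U=\Spec A\smallsetminus\{0\},\qquad T^q_A=\Ext^q_A(\LL_A,A),
\]
where $\LL_A$ is the cotangent complex. Suppose that $X$ is smooth, projectively normal and \emph{subcanonical}, that is, $\omega_X\cong\of_X(m)$ for some $m\in\Z$. Di Natale, Fatighenti and Fiorenza \cite[Theorem 1.1]{DFF} proved that $(T^0_A)_m\cong H^{n,0}(X)$, and that
\begin{align*}
(T^1_A)_m&\cong H^{n-1,1}_{\prim}(X)&&\text{if $H^1(X,\of_X(k))=0$ for all $k\in\Z$,}\\
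(T^2_A)_m&\cong H^{n-2,1}_{\prim}(X)&&\text{if also $H^2(X,\of_X(k))=0$ for all $k\in\Z$.}
\end{align*}
They found the rest of the primitive cohomology on $U$, and transferred it to the cone when $A$ is Cohen--Macaulay \cite[Theorem 1.2, Corollary 3.4]{DFF}. For later uses of these results see \cite{BF,FM}.

The vanishing conditions come from Schlessinger's comparison between $T^1_A$ and $H^1(U,\T_U)$ \cite{Sc}, and they appear in the same form in \cite{CS}. They exclude all irregular varieties. The problem of finding the image of $T^1_A$ in $H^1(U,\T_U)$ when they fail, for instance for abelian varieties, is raised in \cite[Remark 2.7]{DFF}. Our first result removes them.

\begin{thm}\label{A}
Let $X$ be smooth, with $\omega_X\cong\of_X(m)$. The restriction map $(T^q_A)_k\to H^q(U,\T_U)_k$ is bijective for all $q\geq0$ and all $k\geq m$. Moreover:
\begin{enumerate}
\item $(T^0_A)_m\cong H^{n,0}(X)$, and $(T^q_A)_m\cong H^{n-q,1}_{\prim}(X)$ for every $q\geq1$.
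\item If $k>m$, then $(T^1_A)_k\cong H^1(X,\T_X(k))$ and $(T^q_A)_k=0$ for every $q\geq2$.
\item If $m\leq0$ and $n\geq2$, then $T^1_A\cong H^1(U,\T_U)$ in all weights.
\end{enumerate}
\end{thm}

The subcanonical assumption can be dropped as well, since it only serves to identify a shift of $A$ with the canonical module $\omega_A=\bigoplus_kH^0(X,\omega_X(k))$. For a graded module or complex $M$, put
\[
T^{p,q}(A,M)=\Ext^q_A(\wedge^p\LL_A,M),
\]
where the exterior power is derived.

\begin{thm}\label{B}
Let $X$ be any smooth projective variety and $\of_X(1)$ any ample line bundle. For all $p\geq1$ and $q\geq0$ there is a natural isomorphism
\[
T^{p,q}(A,\omega_A)_0\cong
\begin{cases}
H^{n+1-p,q}_{\prim}(X)&\text{if }p>q,\\
H^{n-q,p}_{\prim}(X)&\text{if }p\leq q.
\end{cases}
\]
More generally, the restriction map $T^{p,q}(A,\omega_A)_k\to H^q(U,\Omega_U^{n+1-p})_k$ is bijective for all $k>-p$.
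\end{thm}

The bound $k>-p$ is optimal for every very ample polarization and every $p\leq n+1$. The reason behind both theorems is simple. The local cohomology of $\omega_A$ need not vanish, but by Kodaira vanishing it lives in weights $\leq0$. On the other hand $\wedge^p\LL_A$ is generated in weights $\geq p$, so in weight $0$ the two never meet.

The only hypothesis left is smoothness. For singular $X$, let $\DB^j_X$ be the Du Bois complexes and let $C^j$ be the cone of the comparison map $\wedge^j\LL_X\to\DB^j_X$. Thus $C^0=0$ means that $X$ has Du Bois singularities. Let $D_A$ be the graded dualizing complex of $A$, shifted so that its lowest cohomology is $\omega_A$, in degree $0$.

\begin{thm}\label{C}
Let $X$ be a connected reduced projective scheme of pure dimension $n$. Let $p\geq1$ and assume that $C^j=0$ for $j<p$. For every $q\geq0$ there is a natural exact sequence
\[
0\to\big(\Gr^p_FH^{n+p-q}(U,\C)\big)^\vee\to T^{p,q}(A,D_A)_0\to\mathbb H^{n-q-1}(X,C^p)^\vee\to0,
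\]
where $F$ is the Hodge filtration. If $X$ is Cohen--Macaulay, $D_A$ can be replaced by $\omega_A$.
\end{thm}

For $p=1$ this describes all the spaces $(T^q_A)_m$ when $X$ is Gorenstein, Du Bois and subcanonical. We show by examples that the assumption on the $C^j$ cannot be omitted.

Theorem \ref{A} realizes $H^{n-1,1}_{\prim}(X)$ as a space of first order deformations, so it is natural to ask whether these extend to all orders. We call a subspace $W\subseteq T^1_A$ \emph{unobstructed} if $A$ has a formal deformation over the power series ring $\C[[W^\vee]]$ whose Kodaira--Spencer map is the inclusion of $W$.

\begin{thm}\label{D}
Let $X$ be smooth, with $\omega_X\cong\of_X(m)$.
\begin{enumerate}
\item If $H^1(X,\of_X(k))=0$ for all $k\neq m$, then every obstruction class of $A$ has zero component in $(T^2_A)_m\cong H^{n-2,1}_{\prim}(X)$.
\item If $m>0$, then $\bigoplus_{k>m/2}(T^1_A)_k$ is unobstructed. If $m=0$, then $\bigoplus_{k\geq0}(T^1_A)_k$ is unobstructed. In both cases $(T^1_A)_m\cong H^{n-1,1}_{\prim}(X)$ is unobstructed.
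\item For every $n\geq2$ there is an $n$-dimensional $X$ with $m=-1$ and a class in $(T^1_A)_m$ which does not extend to second order.
\end{enumerate}
\end{thm}

Part (2) has no vanishing hypothesis. The one in (1) is automatic if $m\leq0$ and $n\geq2$, and we show that it cannot be dropped in general. We do not know whether $(T^1_A)_m$ can be obstructed when $m\leq-2$.

Several earlier works are close to ours. For curves, the graded pieces of $T^1_A$ were studied in detail by Pinkham \cite{Pi} and Wahl \cite{Wa}. The use of Akizuki--Nakano vanishing on punctured cones goes back at least to Flenner \cite{Fl}. Coughlan and Sano \cite{CS} showed that cones over abelian varieties of dimension at least two have only conical deformations. Friedman and Laza \cite{FL1} relate $T^1$ of an isolated rational singularity to the Hodge theory of its link. The surjectivity argument in Section \ref{s:sing} is the classical one for Du Bois singularities \cite{DB}, whose higher version for local complete intersections is in \cite{FL2}. Theorem \ref{D}(1) adapts to $U$ the principle that cohomology annihilates obstructions, in the form given by Clemens \cite{Cl} and Manetti \cite{Man}. For $m=0$, the weight zero part of Theorem \ref{D}(2) corresponds to the known unobstructedness of polarized Calabi--Yau manifolds \cite{LLP,IM2}. The case $n=2$ of Theorem \ref{D}(3) is Altmann's \cite{Al}.

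\section{The Deformation Modules of an Affine Cone}

In this section we find the weights in which the vertex is invisible to cotangent cohomology, and we deduce Theorems \ref{A} and \ref{B}. We say \emph{weight} for the grading coming from the $\C^*$-action, and \emph{degree} for the cohomological grading.

\subsection{A Brief Review of the Cotangent Complex}
In this subsection and the next, $A=\bigoplus_{k\geq0}A_k$ is any finitely generated graded algebra with $A_0=\C$. We write $\mm$ for its irrelevant ideal and $U=\Spec A\smallsetminus\{\mm\}$.

If $Q\to A$ is a resolution by a free graded-commutative dg algebra, then $\LL_A=\Omega^1_Q\otimes_QA$. The module $T^1_A$ classifies first order deformations. Given a small extension $S'\to S$ of local Artin algebras with kernel $J$, a deformation over $S$ has an obstruction class in $T^2_A\otimes J$, which vanishes exactly when the deformation lifts to $S'$. These classes are compatible with restriction to open subsets. If the extension and the deformation are graded, the class has total weight zero, and its vanishing gives a graded lift. We refer to \cite{Il,Pi} for these facts.

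\begin{lem}\label{l:weights}
For $p\geq1$, the complex $\wedge^p\LL_A$ is represented by a complex $G$ of graded free $A$-modules of finite rank, in degrees $\leq0$, whose generators all have weight $\geq p$. The generators of weight exactly $p$ lie in degree $0$ and span a copy of $\wedge^pA_1$.
\end{lem}

\begin{proof}
Let $V_0$ be a space of minimal homogeneous generators of $A$. Adjoining homogeneous variables to kill cohomology, we extend $\Sym V_0\to A$ to a resolution $Q$ which is free on $V=\bigoplus_{i\geq0}V_i$, where $V_i$ is finite-dimensional and has degree $-i$. The map $\Sym V_0\to A$ is bijective in weights $\leq1$, so we may take all $V_i$ with $i\geq1$ in weights $\geq2$. Hence $V$ has weights $\geq1$, and its weight one part is $A_1\subseteq V_0$. In characteristic zero $\wedge^p\LL_A$ is represented by $G=A\otimes\wedge^pV$, where the exterior power is taken in the graded sense.
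\end{proof}

\subsection{Removing the Vertex}
Let $M$ be a bounded complex of graded $A$-modules, and consider the restriction maps
\[
\rho^q\colon T^{p,q}(A,M)\longrightarrow\Ext^q_U(\wedge^p\LL_U,M|_U).
\]
Let $a(M)$ be the supremum of the integers $k$ such that $H^j_\mm(M)_k\neq0$ for some $j$.

\begin{prop}\label{p:vertex}
Let $p\geq1$ and suppose that $a=a(M)$ is finite.
\begin{enumerate}
\item In weights $k>a-p$, all the maps $\rho^q$ are bijective.
\item In weight $a-p$ there is a long exact sequence
\begin{multline*}
\cdots\to\Hom_\C(\wedge^pA_1,H^q_\mm(M)_a)\to T^{p,q}(A,M)_{a-p}\xrightarrow{\rho^q}\Ext^q_U(\wedge^p\LL_U,M|_U)_{a-p}\\
\to\Hom_\C(\wedge^pA_1,H^{q+1}_\mm(M)_a)\to\cdots
\end{multline*}
In particular, if $\dim A_1\geq p$, some $\rho^q$ is not bijective in this weight.
\item If $H^j_\mm(M)=0$ for $j\leq q$, then $\rho^q$ is injective in all weights. If also $H^{q+1}_\mm(M)=0$, it is bijective in all weights.
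\end{enumerate}
\end{prop}

\begin{proof}
Represent the triangle $R\Gamma_\mm(M)\to M\to R\Gamma(U,M|_U)$ by bounded graded \v Cech complexes, and apply $\Hom_A(G,-)$ with $G$ as in Lemma \ref{l:weights}. We obtain a long exact sequence
\[
\cdots\to N^q\to T^{p,q}(A,M)\xrightarrow{\rho^q}\Ext^q_U(\wedge^p\LL_U,M|_U)\to N^{q+1}\to\cdots
\]
together with a spectral sequence of graded modules
\[
E_1^{i,j}=\Hom_A(G^{-i},H^j_\mm(M))\Longrightarrow N^{i+j}.
\]
It converges because $i\geq0$ and $j$ is bounded. Part (3) follows at once.

A generator of $G^{-i}$ of weight $w$ contributes $H^j_\mm(M)_{k+w}$ to the weight $k$ part of $E_1^{i,j}$. Since $w\geq p$, all these contributions vanish if $k>a-p$, which proves (1). If $k=a-p$, only the generators with $w=p$ contribute, and they have $i=0$. So $N^q_{a-p}=\Hom_\C(\wedge^pA_1,H^q_\mm(M)_a)$, which proves (2).
\end{proof}

\subsection{$T^{p,q}$ and Hodge Theory}
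We return to the section ring $A$ of a smooth polarized variety $X$. The projection $\pi\colon U\to X$ is a principal $\C^*$-bundle, and we write $\e$ for its Euler vector field. The sheaves $\mathcal E^j=(\pi_*\Omega^j_U)_0$ of invariant forms satisfy $(\pi_*\Omega^j_U)_k=\mathcal E^j(k)$, and contraction with $\e$ gives exact sequences
\begin{equation}\label{atiyah}
0\to\Omega^j_X(k)\to\mathcal E^j(k)\xrightarrow{\ i_\e\ }\Omega^{j-1}_X(k)\to0.
\end{equation}
In particular $\omega_U=\pi^*\omega_X$ equivariantly. For $k=0$ the connecting map of \eqref{atiyah} is, up to a nonzero constant, the Lefschetz operator $\lambda$ of $c_1(\of_X(1))$ \cite{At}. We set $H^{i,j}_{\prim}(X)=0$ unless $i,j\geq0$ and $i+j\leq n$.

The first part of the next lemma is \cite[Theorem 1.2]{DFF}, written with forms instead of polyvector fields. In this formulation $X$ need not be subcanonical.

\begin{lem}\label{l:U}
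The space $H^q(U,\Omega_U^{n+1-p})_0$ is naturally isomorphic to $H^{n+1-p,q}_{\prim}(X)$ if $p>q$, and to $H^{n-q,p}_{\prim}(X)$ if $p\leq q$. For $k\neq0$,
\[
H^q(U,\Omega_U^{n+1-p})_k\cong H^q(X,\Omega_X^{n+1-p}(k))\oplus H^q(X,\Omega_X^{n-p}(k)).
\]
\end{lem}

\begin{proof}
By \eqref{atiyah}, the weight zero part is an extension of the kernel of $\lambda\colon H^{n-p,q}\to H^{n+1-p,q+1}$ by the cokernel of $\lambda\colon H^{n-p,q-1}\to H^{n+1-p,q}$. We apply Hard Lefschetz. If $p>q$, the kernel is zero and the cokernel is $H^{n+1-p,q}_{\prim}$. If $p\leq q$, the cokernel is zero and the kernel is $\lambda^{q-p}H^{n-q,p}_{\prim}$.

Now let $k\neq0$. A local section $\alpha$ of $\Omega^{j-1}_X(k)$ is a form of weight $k$ on $U$ with $i_\e\alpha=0$, so $i_\e d\alpha=k\alpha$ by Cartan's formula. Thus $d/k$ splits \eqref{atiyah} as a sequence of sheaves of vector spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
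By definition $\omega_A=H^0(U,\omega_U)$. Hence $H^0_\mm(\omega_A)=H^1_\mm(\omega_A)=0$, and
\begin{equation}\label{loc}
H^{i+1}_\mm(\omega_A)_k=H^i(X,\omega_X(k))\qquad\text{for }i\geq1.
\end{equation}
These groups vanish for $k>0$ by Kodaira's theorem, while $H^n(X,\omega_X)\neq0$. So $a(\omega_A)=0$. Since $U$ is smooth of dimension $n+1$,
\[
\Ext^q_U(\wedge^p\LL_U,\omega_U)=H^q(U,\wedge^p\T_U\otimes\omega_U)=H^q(U,\Omega_U^{n+1-p}).
\]
Proposition \ref{p:vertex}(1) and Lemma \ref{l:U} now give the theorem.
\end{proof}

For the last part of Theorem \ref{A} we need a vanishing result.

\begin{lem}\label{l:irregular}
If $\omega_X\cong\of_X$, $n\geq2$ and $H^1(X,\of_X)\neq0$, then $H^1(U,\T_U)_k=0$ for all $k<0$.
\end{lem}

\begin{proof}
Let $k<0$. By Lemma \ref{l:U} and Kodaira vanishing, the space in question is $H^1(X,\T_X(k))$. By the decomposition theorem \cite{Be}, $X$ has a finite \'etale cover $B\times Y$, where $B$ is an abelian variety and $Y$ is simply connected with trivial canonical bundle. Here $\dim B>0$ because $X$ is irregular. It suffices to prove the vanishing on the cover.

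If $Y$ is a point, the tangent bundle is trivial and Kodaira vanishing applies. Otherwise, as $H^1(Y,\of_Y)=0$, the polarization pulls back to $L_B\boxtimes L_Y$ with both factors ample. Every K\"unneth summand of our $H^1$ then has a factor among
\[
H^0(B,L_B^k),\quad H^0(B,\T_B\otimes L_B^k),\quad H^0(Y,L_Y^k),\quad H^0(Y,\T_Y\otimes L_Y^k).
\]
The first three are clearly zero. The last is $H^0(Y,\Omega_Y^{\dim Y-1}\otimes L_Y^k)$, which is zero by Akizuki--Nakano vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $\omega_A\cong A(m)$, so $(T^q_A)_k=T^{1,q}(A,\omega_A)_{k-m}$. The first assertion and (1) are therefore the case $p=1$ of Theorem \ref{B}. For $k>m$, Lemma \ref{l:U} gives
\[
(T^q_A)_k\cong H^q(X,\omega_X(k-m))\oplus H^q(X,\Omega_X^{n-1}(k-m)).
\]
By Kodaira--Akizuki--Nakano vanishing, the first summand is zero for $q\geq1$ and the second for $q\geq2$. Since $\Omega^{n-1}_X(k-m)\cong\T_X(k)$, this proves (2).

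In (3) the restriction map is injective, by Proposition \ref{p:vertex}(3). If $m<0$, or if $m=0$ and $X$ is regular, Kodaira vanishing gives $H^2_\mm(A)=\bigoplus_kH^1(X,\of_X(k))=0$, and the map is bijective by the same statement. If $m=0$ and $X$ is irregular, the map is bijective in weights $\geq0$, and by Lemma \ref{l:irregular} its target has no other weights.
\end{proof}

\begin{rmk}
In characteristic zero, Hochschild cohomology decomposes as $\HH^j(A,M)=\bigoplus_{p+q=j}T^{p,q}(A,M)$ \cite{Qu}. Every primitive space $H^{i,j}_{\prim}(X)$ occurs in Theorem \ref{B}, with $p=n+1-i$ and $q=j$. So the whole primitive cohomology of $X$ is contained in $\HH^\bullet(A,\omega_A)_0$, which is $\HH^\bullet(A)_m$ in the subcanonical case.

The minimal free resolution of $\Omega^p_A$ is also generated in weights $\geq p$. Hence the same proof shows that Theorem \ref{B} holds for $\Ext^q_A(\Omega^p_A,\omega_A)$, a module which can be computed directly from equations.
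\end{rmk}

\subsection{Examples and Sharpness}

\subsubsection{Abelian varieties}
If $X$ is an abelian variety of dimension $n\geq2$, then $T^1_A$ is the whole of $H^1(U,\T_U)$, which answers the question in \cite[Remark 2.7]{DFF}. It is concentrated in weight zero, as shown in \cite{CS}, and has dimension $h^{n-1,1}_{\prim}=n(n+1)/2$. Moreover $\dim(T^q_A)_0=n\binom nq-\binom n{q+1}$ for all $q\geq1$.

\subsubsection{The range of weights}
If $\of_X(1)$ is very ample, then $\dim A_1\geq n+1$. By Proposition \ref{p:vertex}(2), for every $1\leq p\leq n+1$ the restriction map of Theorem \ref{B} fails to be bijective in weight $-p$ for some $q$.

For $m>0$, even $T^1_A\to H^1(U,\T_U)$ need not be onto in weight $m-1$. Let $X$ be a product of curves of genus at least two, with $\of_X(1)=\omega_X$. By K\"unneth there are $v\in H^1(X,\of_X)$ and $s\in H^0(X,\omega_X)$ with $vs\neq0$. The obstruction to extending the function $s$ along the deformation $v\e\in H^1(U,\T_U)_0$ is $v\e(s)=vs$. Functions always extend along a deformation of the affine cone, so $v\e$ does not come from $T^1_A$.

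\subsubsection{Embeddings which are not projectively normal}
Let $A'\subseteq A$ be the homogeneous coordinate ring of an embedding of $X$. It has the same punctured spectrum as $A$, and the local cohomology of $\omega_A$ is the same over both rings. So Theorem \ref{B} holds for $T^{p,q}(A',\omega_A)$, whatever the embedding.

If $\omega_X\cong\of_X(m)$ and we want coefficients in $A'$ itself, we have $H^1_\mm(A')=A/A'$, while the other local cohomology modules are those of $A$. By Proposition \ref{p:vertex}, the maps $(T^q_{A'})_k\to H^q(U,\T_U)_k$ are bijective for all $q\geq0$ and $k\geq m$ if and only if $A'_j=A_j$ for all $j>m$.

\section{Cones over Singular Varieties}\label{s:sing}

In this section $X$ is a connected reduced projective scheme of pure dimension $n\geq1$. We keep the notation $A$, $U$ and $\pi$.

\subsection{A Short Account of Du Bois and Derived de Rham Complexes}
Choose a proper hypercovering $\epsilon\colon X_\bullet\to X$ by smooth projective schemes, and let $U_\bullet=U\times_XX_\bullet$. Then $H^*(U_\bullet,\C)=H^*(U,\C)$. The Du Bois complexes are $\DB^j_X=R\epsilon_*\Omega^j_{X_\bullet}$ \cite{DB}, and pull-back defines the comparison maps $\wedge^j\LL_X\to\DB^j_X$.

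The derived de Rham complex $L\Omega_U$ has a Hodge filtration $F$ with graded pieces $\wedge^j\LL_U[-j]$. We use Bhatt's theorem \cite[\S4]{Bh}: for a scheme of finite type over $\C$, the hypercohomology of the $F$-completed derived de Rham complex is functorially isomorphic to singular cohomology. The quotients $R\Gamma(U,L\Omega_U/F^{r+1})$ carry a weight grading, as one sees by covering $U$ with invariant affine open sets and resolving their rings by graded polynomial algebras.

\begin{lem}\label{l:deligne}
The weight zero summand of $R\Gamma(U_\bullet,\Omega^\bullet_{U_\bullet})$ computes $H^*(U,\C)$. Its filtration by the degree of forms induces the Hodge filtration, and the associated spectral sequence degenerates at $E_1$.
\end{lem}

\begin{proof}
The summands of nonzero weight are acyclic, by Cartan's formula for $\e$. Compactify $U_\bullet$ to a $\PP^1$-bundle $\bar\pi\colon P_\bullet\to X_\bullet$, with boundary $Z_\bullet$ given by the zero and infinity sections. Then $\Omega^j_{P_\bullet}(\log Z_\bullet)=\bar\pi^*\mathcal E^j$. So $R\bar\pi_*$ of the logarithmic de Rham complex is the complex $\mathcal E^\bullet$ of invariant forms, compatibly with the filtrations. The claim is now Deligne's degeneration theorem for simplicial logarithmic de Rham complexes \cite[\S8.1]{De}.
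\end{proof}

In particular $H^i(U_\bullet,\Omega^p_{U_\bullet})_0=\Gr^p_FH^{p+i}(U,\C)$. When $X$ is smooth we may take $X_\bullet=X$.

\subsection{$T^{p,q}$ and the Mixed Hodge Structure of the Punctured Cone}

\begin{lem}\label{l:surj}
If $C^j=0$ for $j<p$, then for every $i$ there is a natural exact sequence
\[
0\to\mathbb H^{i-1}(X,C^p)\to\mathbb H^i(U,\wedge^p\LL_U)_0\to\Gr^p_FH^{p+i}(U,\C)\to0.
\]
\end{lem}

\begin{proof}
Let $N^j$ be the cone of $R\Gamma(U,\wedge^j\LL_U)_0\to R\Gamma(U_\bullet,\Omega^j_{U_\bullet})_0$. The sheaf $\Omega^1_{U/X}$ is equivariantly trivial, so there are functorial triangles
\[
\pi^*\wedge^j\LL_X\to\wedge^j\LL_U\to\pi^*\wedge^{j-1}\LL_X.
\]
Comparing them with \eqref{atiyah} on $X_\bullet$ gives triangles $R\Gamma(X,C^j)\to N^j\to R\Gamma(X,C^{j-1})$, where $C^{-1}=0$. Hence $N^j=0$ for $j<p$, and $N^p=R\Gamma(X,C^p)$. It remains to prove that $\mathbb H^i(U,\wedge^p\LL_U)_0\to H^i(U_\bullet,\Omega^p_{U_\bullet})_0$ is onto for every $i$.

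Consider the pull-back maps
\[
\Phi_r=R\Gamma(U,L\Omega_U/F^{r+1})_0\longrightarrow\Psi_r=R\Gamma(U_\bullet,\Omega_{U_\bullet}^{\leq r})_0.
\]
For $r=p-1$ this is a quasi-isomorphism, since $N^j=0$ for $j<p$. By Lemma \ref{l:deligne}, $H^*(\Psi_p)=H^*(U,\C)/F^{p+1}$. By Bhatt's theorem, the quotient map from $H^*(U,\C)$ to this space factors through $H^*(\Phi_p)$. So $H^*(\Phi_p)\to H^*(\Psi_p)$ is onto.

Now take $y\in H^i(U_\bullet,\Omega^p_{U_\bullet})_0$, which is a subspace of $H^{p+i}(\Psi_p)$ by degeneration. Lift it to $z\in H^{p+i}(\Phi_p)$. The image of $z$ in $H^{p+i}(\Phi_{p-1})=H^{p+i}(\Psi_{p-1})$ is zero. So $z$ comes from a class in $\mathbb H^i(U,\wedge^p\LL_U)_0$, and this class maps to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By graded local duality, $R\Gamma_\mm(D_A)$ is the graded dual of $A$, placed in degree $n+1$. Hence $a(D_A)=0$. Also $D_A|_U=\pi^*\omega_X^\bullet[-n]$, where $\omega_X^\bullet$ is the dualizing complex of $X$. Let $\mathcal G=(\pi_*\wedge^p\LL_U)_0$. This is a bounded above complex with coherent cohomology on $X$, and $\pi^*\mathcal G=\wedge^p\LL_U$. Proposition \ref{p:vertex}(1) and Serre duality give
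\[
T^{p,q}(A,D_A)_0\cong\Ext^q_X(\mathcal G,\omega_X^\bullet[-n])\cong\mathbb H^{n-q}(X,\mathcal G)^\vee=\big(\mathbb H^{n-q}(U,\wedge^p\LL_U)_0\big)^\vee.
\]
The required sequence is the dual of the one in Lemma \ref{l:surj}, with $i=n-q$.

Suppose that $X$ is Cohen--Macaulay. Then $\omega_A$ and $D_A$ have the same restriction to $U$. Moreover $X$ is Du Bois, and a projective Cohen--Macaulay Du Bois scheme satisfies $H^i(X,\omega_X\otimes L)=0$ for $i>0$ and $L$ ample \cite[Theorem 10.42]{Ko}. By \eqref{loc} we get $a(\omega_A)=0$, and the same computation applies to $\omega_A$.
\end{proof}

For an isolated singular point $x$ and $j\geq1$, the Du Bois invariant $b^{1,j}(x)$ is the length of $\mathcal H^j(\DB^1_X)_x$ \cite{St}.

\begin{cor}
Let $X$ be Gorenstein, with isolated Du Bois singularities and $\omega_X\cong\of_X(m)$. For $0\leq q\leq n-2$,
\[
\dim(T^q_A)_m=\dim\Gr^1_FH^{n+1-q}(U,\C)+\sum_{x\in\operatorname{Sing}X}b^{1,n-q-1}(x).
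\]
\end{cor}

\begin{proof}
The complex $C^1$ has finite support. Since $\LL_X$ lies in degrees $\leq0$, we have $\mathcal H^j(C^1)=\mathcal H^j(\DB^1_X)$ for $j\geq1$. Apply Theorem \ref{C} with $p=1$.
\end{proof}

\begin{rmk}
The first map in Theorem \ref{C} is defined for every $X$, but without the assumption on the $C^j$ it need not be injective. For $q=n$ it is dual to $\mathbb H^0(U,\wedge^p\LL_U)_0\to H^0(U_\bullet,\Omega^p_{U_\bullet})_0$. Restricting to local sections of $\pi$, we see that a form in $H^0(X,\DB^p_X)$ whose pull-back lies in the image must be, locally on $X$, a K\"ahler form.

For $p=1$ this fails on a plane quartic with one cusp. Indeed, K\"ahler forms vanish at the point of the normalization above the cusp, while the canonical system of a genus two curve has no base points. For $p=2$ it fails on a quartic surface with a node, which is Du Bois. There the generator of $H^0(X,\DB^2_X)=H^0(X,\omega_X)$ is not a K\"ahler form at the node, since K\"ahler forms are multiples of it by elements of the Jacobian ideal.
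\end{rmk}

\section{Obstructions and Hodge Theory}

From now on $X$ is smooth and $\omega_X\cong\of_X(m)$. Thus $\omega_U$ has a generator $\sigma$ of weight $-m$.

\subsection{A Short Account of Cartan Calculus}
We use the Thom--Whitney resolutions of \cite[\S\S2--5]{IM1}, taken with respect to a finite cover of $U$ by invariant affine open sets. They give a dg Lie algebra $(\g,\delta)$ computing $H^*(U,\T_U)$, and a bicomplex $(K^{j,i},\partial,\delta)$ such that $(K^{j,\bullet},\delta)$ computes $H^*(U,\Omega^j_U)$. Both are graded by weight, and the differentials preserve weights. Put $d=\partial+\delta$.

Every deformation of $U$ over a local Artin algebra $S$ is represented by a Maurer--Cartan element $\xi\in\g^1\otimes\mm_S$. Let $S'\to S$ be a small extension with kernel $J$, and let $\xi'$ be any lift of $\xi$. The obstruction class is represented, up to sign, by
\[
h=\delta\xi'+\tfrac12[\xi',\xi']\in\g^2\otimes J.
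\]
An element $b\in\g^r$ acts on $K$ by a contraction $i_b$ of bidegree $(-1,r)$, and by the Lie derivative $l_b=[d,i_b]+i_{\delta b}$ of bidegree $(0,r)$. These satisfy $[i_b,i_c]=0$ and $[i_b,l_c]=i_{[b,c]}$. Expanding in iterated commutators gives the standard identity
\begin{equation}\label{conj}
e^{-i_{\xi'}}\,d\,e^{i_{\xi'}}=d+l_{\xi'}-i_h.
\end{equation}
Contraction with $\sigma$ identifies $\g$ with $K^{n,\bullet}$ as complexes, up to sign, and lowers weights by $m$.

Finally, let $K_0$ be the weight zero part of $K$, and let $F^jK_0=K_0^{\geq j,\bullet}$. The degeneration in Lemma \ref{l:deligne} is equivalent to the strictness of $d$:
\begin{equation}\label{strict}
F^jK_0\cap dK_0=d(F^jK_0)\qquad\text{for all }j.
\end{equation}

\subsection{Obstructions of Weight $m$}
Given a Maurer--Cartan element $\xi$ over $S$, a \emph{volume form} for $\xi$ is an element $s\in K^{n+1,0}\otimes S$ which reduces to $\sigma$ modulo $\mm_S$ and satisfies $(\delta+l_\xi)s=0$.

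\begin{lem}\label{l:kodaira}
Let $S'\to S$, $\xi$, $\xi'$ and $h$ be as above, and suppose that $\xi$ has a volume form.
\begin{enumerate}
\item The component $h_m$ of $h$ in $\g^2_m\otimes J$ is $\delta$-exact.
\item If $h=0$ and $H^1(X,\of_X(k))=0$ for all $k\neq m$, then $\xi'$ has a volume form.
\end{enumerate}
\end{lem}

\begin{proof}
Lift the volume form to any $s'\in K^{n+1,0}\otimes S'$, and put $r=(\delta+l_{\xi'})s'$. Then $r\in K^{n+1,1}\otimes J$. We have $\partial s'=0$ and $\mm_{S'}J=0$, so \eqref{conj} gives
\[
d\big(e^{i_{\xi'}}s'\big)=e^{i_{\xi'}}(r-i_h\sigma)=r-i_h\sigma.
\]
Apply a linear retraction $S'\to J$ and take the component in $K_0$. We find that $r_0-i_{h_m}\sigma$ is $d$-exact in $K_0\otimes J$. It also lies in $F^nK_0\otimes J$. By \eqref{strict} it equals $d(u+v)$, with $u\in K_0^{n+1,0}\otimes J$ and $v\in K_0^{n,1}\otimes J$. In bidegree $(n,2)$ this reads $i_{h_m}\sigma=-\delta v$, which proves (1).

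If $h=0$, then $r$ is $d$-exact, and in particular $\delta r=0$. Its weight zero component lies in $F^{n+1}K_0\otimes J$, so it is $\delta$-exact by \eqref{strict}. Its components of weight $k\neq0$ are $\delta$-exact because $H^1(U,\omega_U)_k=H^1(X,\of_X(m+k))=0$. Hence $r=\delta w$ with $w\in K^{n+1,0}\otimes J$, and $s'-w$ is a volume form for $\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}, parts (1) and (2)]
Under the hypothesis of (1), every Maurer--Cartan element has a volume form, by Lemma \ref{l:kodaira}(2) and induction on the length of $S$. By Lemma \ref{l:kodaira}(1), every obstruction class of $U$ has zero component in $H^2(U,\T_U)_m$. An obstruction class of $A$ restricts to one of $U$, and $(T^2_A)_m\to H^2(U,\T_U)_m$ is injective by Theorem \ref{A}. This proves (1).

Let $W$ be the subspace in (2), and put $S_r=\Sym(W^\vee)/(W^\vee)^{r+1}$ with its natural grading. The inclusion of $W$ in $T^1_A$ defines a graded deformation over $S_1$. Suppose that it has been extended to a graded deformation over $S_r$, with $r\geq1$. The obstruction to a graded lift over $S_{r+1}$ is a weight-preserving linear map
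\[
\Sym^{r+1}W\to T^2_A.
\]
If $m>0$, the source has weights $>m$, and the map vanishes by Theorem \ref{A}(2). If $m=0$, the source has weights $\geq0$, and only the weight zero part of the map can be nonzero. For $n=1$ we have $(T^2_A)_0=0$ by Theorem \ref{A}(1). For $n\geq2$ the hypothesis of (1) holds by Kodaira vanishing, so this part is zero as well. The deformation therefore lifts to all orders.
\end{proof}

\begin{cor}
Let $X$ be an irregular projective manifold of dimension $n\geq2$ with trivial canonical bundle. For every polarization, the base of the miniversal deformation of the affine cone over $X$ is smooth.
\end{cor}

\begin{proof}
By Theorem \ref{A}(3) and Lemma \ref{l:irregular}, $T^1_A$ has only weights $\geq0$. So all of $T^1_A$ is unobstructed, by Theorem \ref{D}(2).
\end{proof}

Note that the obstruction space of these cones is not zero in general: for abelian varieties we computed $\dim(T^2_A)_0=n\binom n2-\binom n3$.

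\begin{rmk}
The hypothesis in Theorem \ref{D}(1) cannot be dropped. Let $E$ be an elliptic curve with holomorphic form $dz$. Let $X\subset E\times\PP^1\times\PP^2$ be a smooth, sufficiently ample divisor, polarized by $\omega_X$, so that $n=3$ and $m=1$. By the Lefschetz theorem, $H^1(X,\of_X)$ is spanned by $v=[d\bar z]$, and $H^1(X,\omega_X)=H^2(X,\of_X)^\vee=0$. By Proposition \ref{p:vertex}(2), $v\e$ is then the restriction of a class $\eta\in(T^1_A)_0$.

Let $Y$ be a smooth fibre of $X\to E$. Choose $0\neq\gamma\in H^2(\PP^1\times\PP^2,\mathbb R)$ with $\gamma\cdot K_X\cdot Y=0$. Since $Y$ is ample in $\PP^1\times\PP^2$, we have $\gamma|_Y\neq0$, so $\gamma^2\cdot Y<0$ by the Hodge index theorem. The class $\xi=[dz]\cup\gamma\in H^{2,1}(X)$ is primitive, because $\int_Xv\cup\xi\cup K_X=0$. So it defines an element of $(T^1_A)_1$. On the other hand $v\cup\xi\neq0$, because $\int_Xv\cup\xi\cup\gamma\neq0$.

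The Euler field acts as the identity in weight one. Hence the bracket $[\eta,\xi]$ maps to $\pm v\cup\xi$ in $H^2(X,\T_X(1))=H^{2,2}(X)$. So the primary obstruction of $\eta+\xi$ has a nonzero component of weight $m$. This also shows that, for $m=1$, the range $k>m/2$ in Theorem \ref{D}(2) cannot be enlarged.
\end{rmk}

\subsection{The Case of a Fano Manifold}
It remains to prove Theorem \ref{D}(3). Let
\[
f=x_0^n+\dots+x_{n+1}^n,\qquad g=u_0x_0+u_1x_1,\qquad X=\{f=g=0\}\subset\PP^{n+1}\times\PP^1.
\]
This is the blow-up of the Fermat hypersurface along its smooth linear section $Z=\{f=x_0=x_1=0\}$, and the exceptional divisor is $Z\times\PP^1$. By adjunction $\omega_X=\of_X(-1,-1)$. We polarize $X$ by $\of_X(1,1)$, so that $m=-1$.

For $n=2$, $X$ is the del Pezzo surface of degree six. By \cite{Al}, $T^1_A$ is three-dimensional and of weight $-1$, and the miniversal base is the transversal union of a plane and a line. This base is cut out by quadrics, so a general class does not extend to second order. The next proposition treats the other dimensions.

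\begin{prop}
For $n\geq3$ there is a class in $(T^1_A)_{-1}$ which does not extend over $\C[t]/(t^3)$.
\end{prop}

\begin{proof}
Let $\ell=x_2^{n-2}$, which does not vanish identically on $Z$. Let $P^\circ$ be the punctured cone over $\PP^{n+1}\times\PP^1$, and give $t$ the bidegree $(1,1)$. The bihomogeneous equations
\begin{equation}\label{def}
g=t,\qquad u_1f=tx_0\ell,\qquad u_0f=-tx_1\ell
\end{equation}
define a subscheme $U_2$ of $P^\circ\times\Spec\C[t]/(t^2)$. Where $u_1\neq0$, the third equation follows from the first two, since
\[
u_1u_0f=tu_0x_0\ell=t(g-u_1x_1)\ell=-tu_1x_1\ell.
\]
Similarly, the second is redundant where $u_0\neq0$. So $U_2$ is locally cut out by lifts of the regular sequence $f,g$, and it is a flat first order deformation of $U$, of weight $-1$. By Theorem \ref{A}, it is the restriction of a class $\xi\in(T^1_A)_{-1}$.

Suppose that $\xi$ extends over $\C[t]/(t^3)$. Then it has a graded extension, which restricts to an equivariant deformation $U_3\supset U_2$ of $U$. Write $\pi_*\of_{U_3}=\bigoplus_k\mathcal B_k$. Homogeneous lifts of local generators of $\of_X(1,1)$ are units, so $\mathcal B_1$ is a line bundle on the scheme $X_3=(X,\mathcal B_0)$, and $t$ is a section of it. Let $X_2\subset X_3$ be the subscheme $t^2=0$. By flatness its ideal is isomorphic to $\of_X(-2,-2)$. The projection $U_2\to\PP^{n+1}\times\PP^1$ descends to $X_2$, with $\of_{X_2}(1,1)=\mathcal B_1|_{X_2}$, and the equations \eqref{def} hold on $X_2$.

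As $n\geq3$, Kodaira vanishing gives $H^2(X,\of_X(-2,-2))=0$. So $\of_{X_2}(1,0)$ extends to a line bundle $\of_{X_3}(1,0)$. Define $\of_{X_3}(0,1)=\mathcal B_1\otimes\of_{X_3}(-1,0)$. We have exact sequences
\[
0\to\of_X(a-2,b-2)\xrightarrow{\ t^2\ }\of_{X_3}(a,b)\to\of_{X_2}(a,b)\to0.
\]
Since $H^1(X,\of_X(-1,-2))=H^1(X,\of_X(-2,-1))=0$, the sections $x_i$ and $u_j$ extend to $X_3$. Fix such extensions. The equation $g=t$ still holds on $X_3$, because $H^0(X,\of_X(-1,-1))=0$. The other two equations become
\[
u_1f-tx_0\ell=t^2\alpha,\qquad u_0f+tx_1\ell=t^2\beta,\qquad\text{with }\alpha,\beta\in H^0(X,\of_X(n-2,-1)).
\]
Eliminating $f$, we get $t^2(u_1\beta-u_0\alpha)=t\ell g=t^2\ell$. Therefore
\[
\ell=u_1\beta-u_0\alpha\qquad\text{on }X.
\]
But $\of_X(n-2,-1)$ has degree $-1$ on each line $\{z\}\times\PP^1$ with $z\in Z$, so $\alpha$ and $\beta$ vanish on $Z\times\PP^1$. Hence $\ell$ vanishes on $Z$, a contradiction.
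\end{proof}

This completes the proof of Theorem \ref{D}.

\end{document}
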